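\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[The exact stability function in Ball's cube slicing]{The exact stability function in Ball's cube slicing theorem, with applications to min-entropy and critical sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge4$, we find the largest hyperplane section of the cube among those whose normal lies at a prescribed distance from Ball's extremal directions. This gives the best constant in the linear stability of Ball's theorem, in each dimension and uniformly in the dimension, and a sharp quantitative min-entropy power inequality. The same argument shows that every locally extremal central section of the cube is diagonal, as conjectured by Ambrus and G\'argy\'an.
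\end{abstract}

\maketitle

\section{Introduction}

Let $C_n=[-\frac12,\frac12]^n$. For a unit vector $a\in\R^n$ and $t\in\R$, denote by $\sigma(a,t)$ the $(n-1)$-dimensional volume of $\{x\in C_n:\langle x,a\rangle=t\}$, and put $\sigma(a)=\sigma(a,0)$. Brunn's theorem gives $\sigma(a,t)\le\sigma(a)$. By the symmetries of the cube, it is enough to consider vectors that are \emph{ordered}, meaning that $a_1\ge a_2\ge\dots\ge a_n\ge0$.

\begin{thm}[Ball \cite{ball}]\label{th:ball}
Every ordered unit vector satisfies $\sigma(a,t)\le\sqrt2$, with equality only for $t=0$ and $a=(e_1+e_2)/\sqrt2$.
\end{thm}

The stability problem asks how far $\sigma(a,t)$ must fall below $\sqrt2$ in terms of the distance to the extremizer,
\[
\delta(a)\coloneqq\Big|a-\frac{e_1+e_2}{\sqrt2}\Big|=\sqrt{2-2\sqrt2\,\alpha},\qquad\text{where}\quad \alpha=\frac{a_1+a_2}{2}.
\]
Melbourne and Roberto \cite{MR} showed that if $\varepsilon<1/75$ and $\sigma(a,t)\ge(1-\varepsilon)\sqrt2$, then $\sqrt2a_1$ and $\sqrt2a_2$ lie in $[1-37.5\varepsilon,1+2\varepsilon]$ and $\sum_{j\ge3}a_j^2\le50\varepsilon$. Independently, Chasapis, Nayar and Tkocz \cite{CNT} proved that $\sigma(a)\le\sqrt2-\kappa\,\delta(a)$ for a universal $\kappa>0$. Eskenazis, Nayar and Tkocz \cite{ENT} obtained the value $\kappa=6\cdot10^{-5}$, the best explicit one that we know of. More recently, Tang and Tkocz \cite{TT} found a short proof of Ball's inequality and announced better numerical stability constants, and Vu Khac Ky \cite{Ky} proved linear stability in every codimension, with constants depending on the dimension. For the parallel question about Szarek's inequality, see \cite{DDS} and, for the best constant, \cite{Xie}.

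Our main result identifies the optimal bound at every distance. For $n\ge3$ and $0<\alpha\le1/\sqrt2$, put
\[
v_n(\alpha)\coloneqq(\alpha,\alpha,\beta,\dots,\beta)\in\R^n,\qquad \beta=\sqrt{\frac{1-2\alpha^2}{n-2}} .
\]
With $\sinc x=\frac{\sin x}{x}$, the Fourier formula for sections (see \cite{ball}) reads
\begin{equation}\label{eq:Phi}
\Phi_n(\alpha)\coloneqq\sigma(v_n(\alpha))=\frac2\pi\int_0^\infty\sinc^2(\alpha x)\sinc^{n-2}(\beta x)\,dx .
\end{equation}

\begin{thm}\label{th:main}
Let $n\ge3$, let $a\in\R^n$ be an ordered unit vector and put $\alpha=(a_1+a_2)/2$. Then, for all $t\in\R$,
\[
\sigma(a,t)\le\sigma(a)\le\Phi_n(\alpha),
\]
and $\sigma(a)=\Phi_n(\alpha)$ only if $a=v_n(\alpha)$.
\end{thm}

For $n\ge4$ the possible values of $\alpha$ fill the interval $[1/\sqrt n,1/\sqrt2]$, on which $v_n(\alpha)$ is ordered and $\delta(v_n(\alpha))=\delta(a)$. So the bound is attained for every value of $\delta(a)$. For $n=3$ it is attained whenever $\alpha\ge1/\sqrt3$, and smaller values of $\alpha$ occur only in a region where $\sigma(a)=1/a_1$.

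We shall see that, for $n\ge4$, the function $\Phi_n$ first decreases and then increases. This leads to the optimal constants. Write $d_n=(1,\dots,1)/\sqrt n$ for the main diagonal.

\begin{thm}\label{th:constants}
Let $n\ge4$, let $a\in\R^n$ be an ordered unit vector and $t\in\R$. Then
\begin{equation}\label{eq:linear}
\sigma(a,t)\le\sqrt2-\kappa_n\,\delta(a),\qquad \kappa_n\coloneqq\frac{\sqrt2-\sigma(d_n)}{\delta(d_n)},
\end{equation}
with equality for $a=d_n$, $t=0$. The sequence $\kappa_n$ decreases from $\kappa_4=0.1056\ldots$ to
\[
\kappa_\infty=1-\sqrt{3/\pi}=0.0227\ldots,
\]
which is therefore the largest constant valid in all dimensions. Moreover,
\begin{equation}\label{eq:quadratic}
\sigma(a,t)\le\sqrt2-\sqrt{\frac{2}{3\pi}}\,\delta(a)+\frac{\delta(a)^2}{\sqrt2},
\end{equation}
and among dimension-free bounds this one is optimal up to $O(\delta(a)^3)$ as $\delta(a)\to0$.
\end{thm}

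In the formulation of \cite{MR}, we obtain the following.

\begin{cor}\label{cor:eps}
Let $n\ge2$ and $0<\varepsilon\le1-\sqrt{3/\pi}$. If $a\in\R^n$ is an ordered unit vector with $\sigma(a,t)\ge(1-\varepsilon)\sqrt2$, then
\[
\frac{1-\varepsilon-14\varepsilon^2}{\sqrt2}\le a_2\le a_1\le\frac1{\sqrt2(1-\varepsilon)},\qquad |t|\le\frac{\varepsilon+19\varepsilon^2}{\sqrt2},
\]
and
\[
\Big(\sum_{j\ge3}a_j^2\Big)^{1/2}\le\delta(a)\le\min\big\{3.5\,\varepsilon,\ \sqrt{3\pi}\,\varepsilon+19\varepsilon^2\big\}.
\]
The range of $\varepsilon$ cannot be enlarged, and the bounds on $a_1$, $a_2$, $t$ and $\delta(a)$ are sharp to first order in $\varepsilon$.
\end{cor}

Slicing bounds translate into inequalities for the min-entropy power of a real random variable. This is $N_\infty(X)=\|f\|_\infty^{-2}$ if $X$ has a bounded density $f$, and $N_\infty(X)=0$ otherwise. Bobkov and Chistyakov \cite{BC} proved that $N_\infty(\sum X_i)\ge\frac12\sum N_\infty(X_i)$ for independent summands, and stability results appear in \cite{MR,BRT}. In Corollary \ref{cor:epi} below we give the sharp form of this inequality when $\sqrt{N_\infty(X_1)}+\sqrt{N_\infty(X_2)}$ is prescribed for the two leading summands.

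Our last result concerns the critical points of $\sigma$ on the sphere. A direction is called \emph{diagonal} if its non-zero coordinates have equal absolute values. Ambrus \cite{A} found the critical directions for $n\le4$. Ambrus and G\'argy\'an \cite{AG} showed that non-diagonal ones exist for every $n\ge4$, and conjectured that all locally extremal directions are diagonal \cite[Conjecture 1.3]{AG}.

\begin{thm}\label{th:critical}
For $n\ge4$ there is exactly one ordered critical direction of $\sigma$ with positive coordinates other than $d_n$. It is $v_n(\alpha_n)$, where $\alpha_n$ is the minimum point of $\Phi_n$ on $[1/\sqrt n,1/\sqrt2]$, and it is not a local extremum. In every dimension, all local extrema of $\sigma$ on the unit sphere are diagonal.
\end{thm}

The proofs use the representation of $\sigma$ by sums of random vectors on spheres of $\R^3$ \cite{KKol}, together with Newton's theorem, as in \cite{CNT,ENT}. Conditioning on the length of a partial sum, and moving mass between two squared coefficients, are familiar from Khintchine inequalities for such sums \cite{KKw,BaC}. Both that technique and the replacement of a sphere by a ball are used in \cite{TT}. The difficulty here is that $\sigma$ is not Schur monotone in the squared coefficients. We get around it with a criterion for a spherical sum to have a radially decreasing density (Lemma \ref{lem:radial}) and an inequality between three partial derivatives of $\sigma$ (Lemma \ref{lem:key}).

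Section \ref{sec:main} proves Theorem \ref{th:main}, and Section \ref{sec:constants} proves Theorem \ref{th:constants} and Corollary \ref{cor:eps}. The last two sections treat min-entropy and critical sections.

\section{Exact stability: Proof of Theorem \ref{th:main}}\label{sec:main}

We first fix some notation. Let $\xi,\xi_1,\xi_2,\dots$ be independent and uniform on the unit sphere of $\R^3$. By Archimedes' theorem, the first coordinate $U_j$ of $\xi_j$ is uniform on $[-1,1]$. This has two consequences. First, for $b,c>0$,
\begin{equation}\label{eq:two}
|b\xi_1+c\xi_2|\quad\text{has density}\quad \frac{y}{2bc}\quad\text{on}\quad[\,|b-c|,\,b+c\,],
\end{equation}
and $|b\xi+z|$ has the same law for any fixed $z$ with $|z|=c$. Second, if $Z$ is a rotation invariant random vector in $\R^3$ with no atom at the origin, then its first coordinate has density
\begin{equation}\label{eq:marginal}
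f_Z(x)=\tfrac12\,\E\big[|Z|^{-1}\one_{\{|Z|>|x|\}}\big].
\end{equation}

Put $S=\sum_ja_j\xi_j$ and $S_j=S-a_j\xi_j$. As $\sigma(a,\cdot)$ is the density of $\frac12\sum a_jU_j$, we recover the known formula $\sigma(a)=2f_S(0)=\E|S|^{-1}$. We use it to define $\sigma(a)$ for all non-zero $a\in[0,\infty)^n$. By \eqref{eq:two}, whenever $a_j>0$,
\[
\sigma(a)=\E\min\{a_j^{-1},|S_j|^{-1}\}.
\]
In particular $\sigma$ is continuous and $\sigma(a)\le1/a_j$. If $n\ge3$ and all coordinates are positive, then $|S_j|$ has no atoms. Hence $\sigma$ is $C^1$ on $(0,\infty)^n$, with
\begin{equation}\label{eq:D}
\frac{\partial\sigma}{\partial a_j}=-a_jD_j,\qquad D_j=D_j(a)\coloneqq a_j^{-3}\,\PP(|S_j|\le a_j).
\end{equation}
Thus $\sigma$ increases when mass is moved from $a_i^2$ to $a_j^2$, provided that $D_i>D_j$. Finally, $\alpha(U_1+U_2)$ has density $(2\alpha-|x|)_+/(4\alpha^2)$, so that
\begin{equation}\label{eq:triangle}
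\Phi_n(\alpha)=\frac1{2\alpha^2}\,\E(2\alpha-|T|)_+,\qquad T=\beta(U_3+\dots+U_n).
\end{equation}
We write $r=\sqrt{1-2\alpha^2}$ throughout.

We now prove the theorem, using Lemmas \ref{lem:pair} and \ref{lem:key} below. Put $u=a_1-a_2$.

\smallskip
\noindent\emph{Case 1: $u>(n-2)a_2$.} Here $a_1>(n-1)a_2$, so $1-a_1^2\le(n-1)a_2^2<a_1^2/(n-1)$. Therefore $\sigma(a)\le1/a_1<\sqrt{3/2}$. Also $(a_1+a_2)^2\ge a_1^2+(n-1)a_2^2\ge1$, so $\alpha\ge1/2$.

On the other hand, $\E|T|=\frac12\E|\beta(\xi_3+\dots+\xi_n)|\le r/2$, and $2\alpha+r\le\sqrt3$ by Cauchy--Schwarz. Hence \eqref{eq:triangle} gives
\[
\Phi_n(\alpha)\ge\frac1\alpha-\frac r{4\alpha^2}\ge\frac{6\alpha-\sqrt3}{4\alpha^2}.
\]
The right-hand side is concave in $1/\alpha$ and exceeds $5/4$ at both $\alpha=1/2$ and $\alpha=1/\sqrt2$. So $\Phi_n(\alpha)>5/4>\sqrt{3/2}>\sigma(a)$.

\smallskip
\noindent\emph{Case 2: $u\le(n-2)a_2$.} We first make the two largest coordinates equal. For $0\le\tau\le u/2$, define a unit vector $a(\tau)$ with non-negative coordinates by
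\[
a_1(\tau)=a_1-\tau,\qquad a_2(\tau)=a_2+\tau,\qquad a_j(\tau)^2=a_j^2+\frac{2\tau(u-\tau)}{n-2}\quad(j\ge3).
\]
For $j\ge3$ we have $a_j(\tau)^2\le a_2^2+2\tau a_2\le a_2(\tau)^2$. For $0<\tau<u/2$ all coordinates are positive and $a_1(\tau)-a_2(\tau)=u-2\tau>0$. By \eqref{eq:D} and Lemma \ref{lem:key},
\[
\frac{d}{d\tau}\sigma(a(\tau))=a_1(\tau)D_1-a_2(\tau)D_2-\frac{u-2\tau}{n-2}\sum_{j\ge3}D_j>0 .
\]
Thus $\sigma(a)\le\sigma(a(u/2))$, strictly if $u>0$. The endpoint $a(u/2)$ belongs to the compact set
\[
\mathcal K=\{c\in[0,\alpha]^n:\ |c|=1,\ c_1=c_2=\alpha\}.
\]

It remains to see that $v_n(\alpha)$ is the only maximizer of $\sigma$ on $\mathcal K$. Let $c$ be a maximizer. Let $c_i$ be the largest and $c_j$ the smallest of $c_3,\dots,c_n$, and suppose that $c_i>c_j$. For small $\tau>0$, replace these two coordinates by $\sqrt{c_i^2-\tau}$ and $\sqrt{c_j^2+\tau}$, whose sum exceeds $c_i$. The new vector lies in $\mathcal K$. Its other non-zero coordinates are $\alpha$, $\alpha$ and possibly some numbers not exceeding $c_i$. After discarding the zero coordinates, Lemma \ref{lem:pair} applies and shows that the derivative of $\sigma$ in $\tau$, namely $\frac12(D_i-D_j)$, is positive. This contradicts maximality, so $c=v_n(\alpha)$ and the theorem is proved.

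\smallskip
In Case 2 we found that $v_n(\alpha)\in\mathcal K$, which means $\alpha\ge1/\sqrt n$. In Case 1 we have $\alpha\ge1/2$, and $\sigma(a)=1/a_1$ because $|S_1|\le a_1$. This justifies the comments following Theorem \ref{th:main}.

\medskip
The three lemmas that complete the proof rely on the following operation. The vector $b\xi_1+c\xi_2$ has the law of $R\xi$, where $R$ is independent of $\xi$ and has the density \eqref{eq:two}. Conditioning on $R$ replaces the two coefficients $b,c$ by a single coefficient $R\in(0,b+c]$. We call this \emph{merging} $b$ and $c$. If $a_j$ is not one of the merged coefficients, then $D_j(a)$ is the average over $R$ of the corresponding quantity for the shorter vector.

\begin{lem}\label{lem:radial}
Let $m\ge2$ and $b_1\ge\dots\ge b_m>0$, with the convention that $b_k=0$ for $k>m$. If $b_1\le b_2+b_3$, then $\sum b_k\xi_k$ has a density of the form $p(|x|)$ with $p$ non-increasing on $(0,\infty)$. Moreover, $p$ is not constant on $(0,y)$ for any $y>b_1-b_2+b_3$.
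\end{lem}

\begin{proof}
If $m=2$, then $b_1=b_2$, and \eqref{eq:two} gives $p(y)=(8\pi b_1^2y)^{-1}\one_{\{y<2b_1\}}$.

Let $m\in\{3,4\}$ and let $f$ be the density of $\sum b_kU_k$. It is even, $C^1$, compactly supported and piecewise polynomial. By \eqref{eq:marginal}, $p(y)=-f'(y)/(2\pi y)$. Therefore, for almost every $y>0$,
\[
p'(y)=-\frac{w(y)}{2\pi y^2},\qquad w(y)\coloneqq yf''(y)-f'(y)=\int_{(0,y]}x\,f'''(dx),
\]
where $f'''$ is understood as a measure. Put $L=b_1+b_2+b_3$ and $\ell_i=L-2b_i$ for $i=1,2,3$. The hypothesis says that all $\ell_i$ are non-negative. Let $\nu_x$ be the unit mass at $x$ minus the unit mass at $-x$. For $m=3$, differentiating each of the three uniform densities once gives
\[
f'''=\frac{\nu_{\ell_1}+\nu_{\ell_2}+\nu_{\ell_3}-\nu_L}{8b_1b_2b_3}.
\]
For $m=4$ this is convolved with the uniform law on $[-b_4,b_4]$. On $(0,\infty)$ the result is a positive multiple of
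\[
\sum_{i=1}^3\one_{(|\ell_i-b_4|,\,\ell_i+b_4)}-\one_{(L-b_4,\,L+b_4)} .
\]
Since $b_i\ge b_4$, we have $\ell_i+b_4\le L-b_4$. So in both cases $f'''$ is non-negative on $(0,L-b_4)$ and non-positive on $[L-b_4,\infty)$. Thus $w$ starts from $0$, is first non-decreasing and then non-increasing, and vanishes for large $y$. It follows that $w\ge0$, so $p$ is non-increasing. Furthermore, $\ell_2=b_1-b_2+b_3\ge b_3$, and $f'''$ gives positive mass to $(0,\ell_2]$. Hence $p$ is strictly decreasing on the non-empty interval $(\ell_2,L-b_4)$.

For $m\ge5$ we use induction. Merge $b_{m-1}$ and $b_m$ into $R$, and note that $R\le b_2+b_3$. The new list contains $b_1,b_2,b_3$, and it again satisfies the hypothesis. Indeed, if $R\le b_1$, its largest element is $b_1\le b_2+b_3$. If $R>b_1$, its largest element is $R\le b_1+b_2$. So $p$ is an average of non-increasing functions. With positive probability $R\le b_{m-1}$, and then the three largest elements are still $b_1,b_2,b_3$. This gives the last assertion.
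\end{proof}

\begin{lem}\label{lem:pair}
Let $n\ge4$, $a\in(0,\infty)^n$ and $a_i>a_j$. Let $b_1\ge b_2\ge\cdots$ be the other $n-2$ coordinates, with $b_3=0$ if $n=4$. If
\[
b_1\le b_2+b_3\qquad\text{and}\qquad b_1-b_2+b_3<a_i+a_j,
\]
then $D_i>D_j$. The second condition holds in particular if $b_1\le a_i$.
\end{lem}

\begin{proof}
Relabel so that $(i,j)=(1,2)$. Put $u=a_1-a_2$, $s=a_1+a_2$ and $Y=\sum_{k\ge3}a_k\xi_k$. Then $D_1=\E g_1(|Y|)$ and $D_2=\E g_2(|Y|)$, where
\[
g_1(|z|)=a_1^{-3}\,\PP(|a_2\xi+z|\le a_1),\qquad g_2(|z|)=a_2^{-3}\,\PP(|a_1\xi+z|\le a_2).
\]
On $[0,u]$ we have $g_1=a_1^{-3}$ and $g_2=0$, and both functions vanish on $[s,\infty)$. For $u<y<s$, \eqref{eq:two} gives
\begin{equation}\label{eq:g}
g_1(y)=\frac{(s-y)(y+u)}{4a_1^3a_2\,y},\qquad g_2(y)=\frac{(s-y)(y-u)}{4a_1a_2^3\,y},
\end{equation}
and hence
\[
g_1(y)-g_2(y)=\frac{us(s-y)(y_*-y)}{4a_1^3a_2^3\,y},\qquad y_*=\frac{a_1^2+a_2^2}{s}\in(u,s).
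\]
So $g_1-g_2$ is positive on $[0,y_*)$ and negative on $(y_*,s)$. By Fubini's theorem, $g_1(|z|)$ and $g_2(|z|)$ both have integral $4\pi/3$ over $\R^3$. If $p(|z|)$ is the density of $Y$ given by Lemma \ref{lem:radial}, it follows that
\[
D_1-D_2=\int_{\R^3}\big(g_1(|z|)-g_2(|z|)\big)\big(p(|z|)-p(y_*)\big)\,dz .
\]
The integrand is non-negative. It is positive on a set of positive measure because $p$ is not constant on $(0,s)$.
\end{proof}

\begin{lem}\label{lem:key}
Let $n\ge3$, and suppose that $a_1>a_2\ge a_k>0$ for all $k\ge3$. Then
\begin{equation}\label{eq:key}
a_1D_1-a_2D_2>(a_1-a_2)D_j\qquad\text{for every }j\ge2 .
\end{equation}
For $j=2$ this says that $D_1>D_2$.
\end{lem}

\begin{proof}
We keep the notation $u,s,Y,g_1,g_2$ of the previous proof and argue by induction on $n$.

\smallskip
\noindent\emph{Dimensions $3$ and $4$.} Set $a_4=0$ if $n=3$. We have $|Y|\le2a_2<s$. Put
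\[
I=\E\big[|Y|^{-1}\one_{\{|Y|>u\}}\big]=2f_Y(u).
\]
We claim that
\begin{equation}\label{eq:upper}
D_j\le\frac{I}{4a_1a_2}\qquad(2\le j\le n).
\end{equation}
For $j=2$ this follows from \eqref{eq:g}, since $(s-y)(y-u)\le a_2^2$. The indices $3$ and $4$ play the same role, so let $j=3$. Let $\eta$ be uniform in the unit ball of $\R^3$ and independent of the $\xi_k$, and put $Y^*=a_3\eta+a_4\xi_4$. By \eqref{eq:two}, the vector $a_1\xi_1+a_2\xi_2$ has density $q(x)=(8\pi a_1a_2|x|)^{-1}\one_{\{u<|x|<s\}}$. Integrating $q$ over the ball of radius $a_3$ centered at $-a_4\xi_4$ and using \eqref{eq:marginal}, we get
\[
D_3=\frac{4\pi}3\,\E q(Y^*)\le\frac{f_{Y^*}(u)}{3a_1a_2}.
\]
The first coordinate of $\eta$ has density $\frac34(1-x^2)$ on $[-1,1]$, which is at most $\frac32$ times the density of $U_3$. Hence $f_{Y^*}\le\frac32f_Y$ almost everywhere, and then everywhere on $[0,\infty)$ by right continuity. This proves \eqref{eq:upper}.

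Next, \eqref{eq:g} gives
\[
a_1D_1-a_2D_2=\frac{\PP(|Y|\le u)}{a_1^2}+\frac{u}{4a_1^2a_2^2}\,\E\Big[\frac{(s-|Y|)^2}{|Y|}\one_{\{|Y|>u\}}\Big].
\]
If $I=0$, this equals $a_1^{-2}$ while $D_j=0$, so \eqref{eq:key} holds. If $I>0$, consider the law of $|Y|$ under the probability measure $I^{-1}|Y|^{-1}\one_{\{|Y|>u\}}\,d\PP$. For $n=3$ it is the unit mass at $a_3$. For $n=4$ it is, by \eqref{eq:two}, uniform on $[\max\{u,|a_3-a_4|\},\,a_3+a_4]$. In both cases its mean is at most
\[
\max\Big\{\frac{u+a_3+a_4}2,\ a_3,\ a_4\Big\}\le\frac s2 .
\]
By Jensen's inequality, the bound $(s/2)^2>a_1a_2$ and \eqref{eq:upper},
\[
a_1D_1-a_2D_2\ge\frac{uI\,(s/2)^2}{4a_1^2a_2^2}>\frac{uI}{4a_1a_2}\ge uD_j .
\]

\smallskip
\noindent\emph{Dimension $n\ge5$.} We may assume that $a$ is ordered. Take first $j=2$. If $a_3\le a_4+a_5$, then $D_1>D_2$ by Lemma \ref{lem:pair}. Otherwise, merging $a_4$ and $a_5$ produces a coefficient $R<a_3\le a_2$. We then apply the induction hypothesis and average over $R$.

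Now let $j\ge3$, and let $b\ge b'$ be the two largest coordinates with index outside $\{1,2,j\}$. If $b+b'<a_2$, merge them and use the induction hypothesis as before. If $b+b'\ge a_2$, then Lemma \ref{lem:pair} applies to the pair $(a_1,a_j)$, since the three largest remaining coordinates are $a_2,b,b'$. Thus $D_1>D_j$, and by the case $j=2$,
\[
a_1D_1-a_2D_2=a_2(D_1-D_2)+uD_1>uD_j .\qedhere
\]
\end{proof}

\section{Optimal constants: Proof of Theorem \ref{th:constants} and Corollary \ref{cor:eps}}\label{sec:constants}

Adding zero coordinates changes neither $\sigma$ nor $\delta$. So Theorem \ref{th:main} gives
\begin{equation}\label{eq:pad}
\Phi_n(\alpha)\le\Phi_N(\alpha)\qquad\text{for }N\ge n\text{ and }\alpha\ge1/\sqrt n .
\end{equation}
We also use the fact, proved in Lemma \ref{lem:shape} below, that for $n\ge4$ the function $\Phi_n$ is strictly decreasing on $[1/\sqrt n,\sqrt{2/5}]$.

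\begin{proof}[Proof of Theorem \ref{th:constants}]
Write $\delta=\delta(a)$ and $\gamma=\sqrt{2/(3\pi)}=0.460658\ldots$ We begin with \eqref{eq:quadratic}. By Theorem \ref{th:ball} we may assume that $\gamma\delta-\delta^2/\sqrt2\ge0$, and then $\delta<2/3$. Put $c=\sqrt2\alpha=1-\delta^2/2$, so that $r=\delta\sqrt{1-\delta^2/4}$. Let $G$ be a centered Gaussian variable of variance $r^2/3$, for which $\E|G|=\gamma r$ and $\E G^4=r^4/3$. By Theorem \ref{th:main}, \eqref{eq:pad}, \eqref{eq:triangle} and the central limit theorem,
\begin{equation}\label{eq:Phiinf}
\sigma(a,t)\le\Phi_\infty(\alpha)\coloneqq\lim_{N\to\infty}\Phi_N(\alpha)=\frac{\sqrt2}c-\frac{\gamma r-\E(|G|-2\alpha)_+}{c^2}.
\end{equation}
We have $2\alpha>1$, and $(|x|-1)_+\le\frac{27}{256}x^4$ for all $x$. Therefore
\[
\E(|G|-2\alpha)_+\le\frac{9r^4}{256}\le\frac{\delta^2r}{40}.
\]
Also $r/c\ge\delta(1-\delta^2/4)/(1-\delta^2/2)\ge\delta(1+\delta^2/4)$. Hence
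\[
c\big(\sqrt2-\Phi_\infty(\alpha)\big)\ge\Big(\gamma-\frac{\delta^2}{40}\Big)\Big(1+\frac{\delta^2}4\Big)\delta-\frac{\delta^2}{\sqrt2}\ge\gamma\delta-\frac{\delta^2}{\sqrt2}\ge0 .
\]
As $0<c\le1$, this proves \eqref{eq:quadratic}. Expanding \eqref{eq:Phiinf} gives $\Phi_\infty(\alpha)=\sqrt2-\gamma\delta+\delta^2/\sqrt2+O(\delta^3)$, so the vectors $v_N(\alpha)$ with $N\to\infty$ show the optimality.

We turn to \eqref{eq:linear}. For $n\ge4$, \eqref{eq:pad} and Lemma \ref{lem:shape} give
\[
\sigma(d_n)=\Phi_n(1/\sqrt n)\le\Phi_{n+1}(1/\sqrt n)<\sigma(d_{n+1}),
\]
a monotonicity first proved in \cite{BFG}. We have $\sigma(d_4)=4/3$, and it is classical that $\sigma(d_n)\to\sqrt{6/\pi}$ \cite{polya}. Since $\delta(d_n)$ increases to $\sqrt2$, the sequence $\kappa_n$ decreases from $\kappa_4=(\sqrt2-\frac43)/\sqrt{2-\sqrt2}<0.106$ to $1-\sqrt{3/\pi}$.

If $\delta\le1/2$, then $\gamma-\delta/\sqrt2>0.107>\kappa_n$, and \eqref{eq:linear} follows from \eqref{eq:quadratic}. If $\delta\ge1/2$, then $1/\sqrt n\le\alpha\le7/(8\sqrt2)<\sqrt{2/5}$. Consequently
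\begin{equation}\label{eq:far}
\sigma(a,t)\le\Phi_n(\alpha)\le\sigma(d_n)<\sqrt{6/\pi}\qquad\text{whenever }\delta\ge1/2 .
\end{equation}
Since $\sigma(d_n)=\sqrt2-\kappa_n\delta(d_n)$ and $\delta\le\delta(d_n)$, this gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eps}]
We may assume that $n\ge4$. As $(1-\varepsilon)\sqrt2\ge\sqrt{6/\pi}$, \eqref{eq:far} forces $\delta=\delta(a)<1/2$. By \eqref{eq:quadratic},
\[
\gamma\delta-\frac{\delta^2}{\sqrt2}\le\sqrt2\,\varepsilon<0.0323 .
\]
The left-hand side is concave in $\delta$ and exceeds $0.0323$ at $\delta=0.08$ and at $\delta=1/2$. Hence $\delta<0.08$, and so $\delta\le\sqrt2\varepsilon/(\gamma-0.08/\sqrt2)\le3.5\varepsilon$. The same inequality then gives
\[
\delta\le\frac{\sqrt2\,\varepsilon}\gamma+\frac{\delta^2}{\sqrt2\,\gamma}\le\sqrt{3\pi}\,\varepsilon+19\varepsilon^2 .
\]
Clearly $\sum_{j\ge3}a_j^2\le\delta^2$. The upper bound on $a_1$ comes from $\sigma(a)\le1/a_1$, and it implies
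\[
\sqrt2a_2=2-\delta^2-\sqrt2a_1\ge2-12.25\,\varepsilon^2-\frac1{1-\varepsilon}\ge1-\varepsilon-14\varepsilon^2 .
\]

To bound $t$, assume by symmetry that $t\ge0$. Put $V=\frac12\sum_{j\ge3}a_jU_j$ and $h(x)=\min\{x_+,1\}$. Then
\[
\sigma(a,t)\le\frac1{a_1}\PP\Big(\frac{a_2U_2}2+V\ge t-\frac{a_1}2\Big)=\frac1{a_1}\E\,h\Big(\frac{\alpha-t+V}{a_2}\Big).
\]
For all real $x,y$ we have $h(x+y)+h(x-y)\le\max\{2x,1\}$. Since $V$ is symmetric, we obtain $\sigma(a,t)\le\max\{\frac{\alpha-t}{a_1a_2},\frac1{2a_1}\}$. The second term is smaller than $1$, so $t\le\alpha-\sqrt2(1-\varepsilon)a_1a_2$. Now $a_1a_2=\alpha^2-(a_1-a_2)^2/4\ge\alpha^2-\delta^2/2$, and therefore
\[
t\le\alpha(1-\sqrt2\alpha)+\sqrt2\,\varepsilon\alpha^2+\frac{\delta^2}{\sqrt2}\le\frac{\varepsilon+\frac32\delta^2}{\sqrt2}\le\frac{\varepsilon+19\varepsilon^2}{\sqrt2}.
\]

It remains to check sharpness. If $\varepsilon>1-\sqrt{3/\pi}$, then $d_n$ satisfies the hypothesis for large $n$, although its coordinates tend to $0$. The bounds on $a_1$ and $a_2$ are sharp to first order already for $n=2$, where $\sigma(a)=1/a_1$. For the bound on $t$, note that $\sigma(d_2,t)=(\sqrt2-2|t|)_+$. For the bound on $\delta$, use $v_N(\alpha)$ with $N\to\infty$.
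\end{proof}

\begin{lem}\label{lem:shape}
For $n\ge4$ there is $\alpha_n\in[\sqrt{2/5},1/\sqrt2)$ such that $\Phi_n'<0$ on $(1/\sqrt n,\alpha_n)$ and $\Phi_n'>0$ on $(\alpha_n,1/\sqrt2)$. For $n=3$, we have $\Phi_3'>0$ on $(1/\sqrt3,1/\sqrt2)$.
\end{lem}

\begin{proof}
Put $m=n-2$. Since $m\beta\,d\beta=-2\alpha\,d\alpha$, \eqref{eq:D} gives
\begin{equation}\label{eq:Phiprime}
\Phi_n'(\alpha)=-2\alpha(D_1-D_3),
\end{equation}
where $D_1$ and $D_3$ are evaluated at $v_n(\alpha)$. We distinguish three ranges.

\smallskip
\noindent\emph{Step 1: $1/\sqrt n<\alpha\le1/2$ and $\alpha\le2\beta$.} Here $n\ge5$ and $\beta<\alpha$. Lemma \ref{lem:pair} applies to the pair $(\alpha,\beta)$, whose three largest remaining coordinates are $\alpha,\beta,\beta$. So $D_1>D_3$ and $\Phi_n'(\alpha)<0$.

\smallskip
\noindent\emph{Step 2: $2\beta<\alpha\le1/2$.} Put $\rho=\beta/\alpha<1/2$. Then $m\rho^2=\alpha^{-2}-2\ge2$, which implies $m\ge9$ and $(m-1)\rho^2\ge7/4$. Set
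\[
\lambda(x)=\frac{1-x\cot x}{x^2}=\frac13+\frac{x^2}{45}+\cdots,\qquad\varphi(x)=\sinc^m(\rho x).
\]
The series converges for $|x|<\pi$ and has positive coefficients. Since $(\log\sinc)'(x)=-x\lambda(x)$, the function $e^{x^2/6}\sinc x$ decreases on $[0,\pi]$. Also,
\[
\lambda(x)\sinc x=\frac12\int_0^1(1-v^2)\cos(xv)\,dv
\]
is positive and decreasing on $[0,\pi]$, and bounded by $1/3$ in absolute value on $\R$. Differentiating \eqref{eq:Phi} and changing variables, we find
\[
-\Phi_n'(\alpha)=\frac4{\pi\alpha^2}\int_0^\infty F(x)\,dx,\qquad F(x)=\sin^2x\,\big(\lambda(x)-\lambda(\rho x)\big)\varphi(x),
\]
where all singularities of $F$ are removable. We split the integral in three.

On $(0,\pi)$ we have $\lambda(x)-\lambda(\rho x)\ge(1-\rho^2)x^2/45\ge x^2/60$ and $\varphi(x)\ge\varphi(\pi)e^{(\pi^2-x^2)/3}$. The function $x^2e^{(\pi^2-x^2)/3}$ is log-concave and exceeds $20$ at $\pi/3$ and at $3\pi/4$. Hence
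\[
\int_0^\pi F\ge\frac{\varphi(\pi)}3\int_{\pi/3}^{3\pi/4}\sin^2x\,dx=\frac{\varphi(\pi)}3\Big(\frac{5\pi}{24}+\frac{2+\sqrt3}8\Big)>0.37\,\varphi(\pi).
\]

On $(\pi,\pi/\rho)$ we have $\lambda(x)\sin^2x=\frac{\sin^2x}{x^2}-\frac{\sin2x}{2x}\ge-\frac1{2\pi}$. Put $E(x)=e^{-7\pi(x-\pi)/12}$, so that $e^{-(m-1)\rho^2(x^2-\pi^2)/6}\le E(x)$. The two monotonicity properties above give
\[
0\le\varphi(x)\le\varphi(\pi)E(x),\qquad 0\le\lambda(\rho x)\varphi(x)\le\lambda(\rho\pi)\varphi(\pi)E(x).
\]
Since $\lambda(\rho\pi)\le\lambda(\pi/2)=4/\pi^2$,
\[
\int_\pi^{\pi/\rho}F\ge-\Big(\frac1{2\pi}+\frac4{\pi^2}\Big)\frac{12}{7\pi}\,\varphi(\pi)>-0.31\,\varphi(\pi).
\]

On $(\pi/\rho,\infty)$ we have $|\lambda(x)\sin^2x|\le\frac1{x^2}+\frac1{2x}\le\frac13$, and so $|F(x)|\le\frac23(\rho x)^{1-m}$. Using $1/\rho\le\sqrt{m/2}$, $\varphi(\pi)\ge(2/\pi)^m$ and $m\ge9$, we get
\[
\int_{\pi/\rho}^\infty|F|\le\frac{2\pi^{2-m}}{3\rho(m-2)}\le\frac{2\pi^2}3\cdot\frac{\sqrt{m/2}}{2^m(m-2)}\,\varphi(\pi)<0.01\,\varphi(\pi).
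\]
Adding the three estimates shows that $\Phi_n'(\alpha)<0$.

\smallskip
\noindent\emph{Step 3: $1/2<\alpha<1/\sqrt2$.} Use the increasing change of variable $z=\sqrt2\alpha/r\in(1,\infty)$. The values $z=\sqrt2$ and $z=2$ correspond to $\alpha=1/\sqrt3$ and $\alpha=\sqrt{2/5}$. With $W=|U_3+\dots+U_n|/\sqrt{2m}$, formula \eqref{eq:triangle} becomes
\[
\Phi_n(\alpha)=\frac{\sqrt2\,K_n(z)}{\psi(z)},\qquad K_n(z)=\E(z-W)_+,\qquad\psi(z)=\frac{z^2}{\sqrt{1+z^2}} .
\]
The function $K_n$ is positive and convex, with Lipschitz derivative $K_n'\le1$, while
\[
\psi'(z)=\frac{z(2+z^2)}{(1+z^2)^{3/2}},\qquad\psi''(z)=\frac{2-z^2}{(1+z^2)^{5/2}} .
\]
The sign of $\Phi_n'$ is that of $J_n=K_n'\psi-K_n\psi'$. As $J_n'=K_n''\psi-K_n\psi''$ almost everywhere, $J_n$ is strictly increasing on $[\sqrt2,\infty)$. For large $z$ we have $K_n(z)=z-\E W$, so $J_n(z)\to\E W>0$.

If $n=3$, then $J_3(\sqrt2)=0$ by \eqref{eq:Phiprime}, and we are done. If $n\ge4$, then \eqref{eq:pad} gives $K_n(z)\ge K_4(z)=z-\frac13$ for $z\ge1$. Therefore
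\[
J_n(z)\le\psi(z)-\Big(z-\frac13\Big)\psi'(z)=\frac{z(z-1)(z-2)}{3(1+z^2)^{3/2}}<0\qquad(1<z<2).
\]
So $J_n$ has exactly one zero in $(1,\infty)$. This zero lies in $[2,\infty)$, and $J_n$ passes there from negative to positive values.
\end{proof}

\section{The min-entropy power inequality}

We use Rogozin's theorem \cite{rogozin} in the following form. If $X_1,\dots,X_k$ are independent real random variables with bounded densities, and $Z_1,\dots,Z_k$ are independent and uniform on intervals with $N_\infty(Z_i)=N_\infty(X_i)$, then $N_\infty(\sum X_i)\ge N_\infty(\sum Z_i)$. The deduction below is that of \cite{BC,MR}.

\begin{cor}\label{cor:epi}
Let $n\ge3$, let $X_1,\dots,X_n$ be independent real random variables and put $N_i=N_\infty(X_i)$. Suppose that $N_1\ge\dots\ge N_n$ and $N=\sum N_i>0$. Then
\[
N_\infty(X_1+\dots+X_n)\ge\frac{N}{\Phi_n(\alpha)^2},\qquad\alpha=\frac{\sqrt{N_1}+\sqrt{N_2}}{2\sqrt N}.
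\]
For every $\alpha\in[1/\sqrt n,1/\sqrt2]$, equality holds for uniform variables on intervals whose lengths are proportional to the coordinates of $v_n(\alpha)$. If $0<\varepsilon\le1-\sqrt{3/\pi}$ and
\[
N_\infty\Big((1-\varepsilon)\sum_{i=1}^nX_i\Big)\le\frac N2,
\]
then
\[
(1-\varepsilon-14\varepsilon^2)^2\,\frac N2\le N_2\le N_1\le\frac{N}{2(1-\varepsilon)^2},\qquad\sum_{i\ge3}N_i\le12.25\,\varepsilon^2N .
\]
\end{cor}

\begin{proof}
Put $a_i=\sqrt{N_i/N}$, which defines an ordered unit vector. The variable $Z_i=\sqrt{N_i}\,U_i/2$ has $N_\infty(Z_i)=N_i$, and the maximum of the density of $\sum Z_i$ is $\sigma(a)/\sqrt N$. Removing an independent summand cannot increase $N_\infty$, so we may remove those with $N_i=0$. Rogozin's theorem then gives
\[
N_\infty\Big(\sum X_i\Big)\ge\frac{N}{\sigma(a)^2},
\]
with equality for $X_i=Z_i$. The first two assertions now follow from Theorem \ref{th:main}. Since $N_\infty$ is homogeneous of degree $2$, the last hypothesis implies $\sigma(a)\ge(1-\varepsilon)\sqrt2$, and Corollary \ref{cor:eps} applies.
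\end{proof}

\section{Critical sections: Proof of Theorem \ref{th:critical}}

Let $n\ge3$ and let $a$ be an ordered unit vector with positive coordinates. By \eqref{eq:D}, it is critical on the sphere if and only if $D_1=\dots=D_n$. Suppose that this holds. Lemma \ref{lem:key} with $j=2$ forces $a_1=a_2$. If we had $a_3>a_n$, then Lemma \ref{lem:pair} would apply to the pair $(a_3,a_n)$, because the two largest remaining coordinates are equal and the others are at most $a_3$. It would give $D_3>D_n$, a contradiction. Hence $a=v_n(\alpha)$ for some $\alpha\in[1/\sqrt n,1/\sqrt2)$.

By \eqref{eq:Phiprime}, such a vector is critical exactly when $\Phi_n'(\alpha)=0$. By Lemma \ref{lem:shape}, this leaves $d_n$ and, if $n\ge4$, the vector $v_n(\alpha_n)$. The latter is not a local maximum, since $\alpha_n$ is a strict minimum point of $\Phi_n$. It is not a local minimum either. Indeed, it has $0<\beta<\alpha_n$, so a small rotation in the third and fourth coordinates leaves the two largest coordinates unchanged, and it strictly decreases $\sigma$ by Theorem \ref{th:main}.

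Finally, let $a$ be any local extremum of $\sigma$, with $k$ non-zero coordinates. It is also a local extremum on the unit sphere of the corresponding coordinate subspace. If $k\ge3$, it is critical there, and hence diagonal by the above. If $k=2$, the formula $\sigma=1/\max\{|a_1|,|a_2|\}$ shows that the two coordinates have the same absolute value. If $k=1$, it is diagonal by definition. \qed

\end{document}
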